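# Light Stops from Screened Soft Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositeness can make the stops and the Higgs much lighter than the elementary scalars. In the known models this requires several relations among the ultraviolet soft masses, because each conserved current of the strong sector carries a soft mass to the infrared undiminished. We show that these masses can be cancelled dynamically. Weakly gauging the currents turns them into Fayet–Iliopoulos terms. We construct $SU(2)$ theories in which these terms select a supersymmetric vacuum with a massless composite $Q_3$, $\bar t$ and $H_u$ and a dynamical top Yukawa coupling. For non-universal soft terms, the strong dynamics then leaves only a hypercharge $D$-term and power corrections. One relation removes the $D$-term. It follows from $SU(5)$ invariance, and no model with a $U(1)_Y$ gauge factor can do without such a relation. We establish the required fixed point in perturbation theory for one model, and assume it for a second, more strongly coupled one. A calculable threshold gives positive stop masses. We do not construct a complete Higgs or flavor sector.

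## 1 Introduction

Naturalness asks for light stops, while flavor physics prefers the other squarks to be heavy [1]. With the stop bound near 1.2 TeV some tuning seems unavoidable [2], but far less is needed if the stops and the Higgs are insulated from the other soft masses. The splitting can be built into the mediation mechanism, as in [3]. Our aim is to obtain it from dynamics, assuming as little as possible about the mediation.

Csáki, Randall and Terning proposed that Seiberg duality does this [4]. The soft masses of composites are calculable when the dual is infrared free [5, 6], and at the lower edge of the conformal window their infrared limit vanishes. Ref. [4] placed the top and the Higgs in such a theory and estimated their remaining masses as $m_{el}^2/\Lambda$, where $m_{el}$ is the soft mass of the elementary fields.

Two limitations were pointed out by Buican [7], building on [8]. The suppression at the edge is only logarithmic, and it fails for non-universal soft masses. Running inside the conformal window cures the first problem. It does not cure the second, since soft masses proportional to conserved charges are not renormalized [9]. The closest model to ours is that of Cohen, Hook and Torroba [10]. It gives a power law, provided three combinations of soft masses are small. Its authors ensure this with approximate charge conjugation and custodial symmetries, and leave sequestering without such symmetries as an open problem. Warped models of accidental supersymmetry also need protective symmetries [11]. The recent framework of [2] addresses a different question, since there supersymmetry is broken below the compositeness scale.

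In this paper we remove all such conditions except the one for hypercharge. Before Standard Model (SM) loops, the composite soft masses in our models are

$$
m_a^2=\tfrac65\,Y_a\,(m_w^2-m_c^2)+O\!\left(m_{el}^2\,(v/M_*)^{\omega}\right)+O(e^2m_{el}^2),\qquad \omega>0 . \tag{1.1}
$$

Here $m_c$ and $m_w$ are the soft masses of the triplet and doublet in a single $\mathbf 5$ of $SU(5)$. The theory is nearly conformal between $M_*$ and the compositeness scale $v$, and $e$ is a new gauge coupling, which can be as small as $m_{el}/v$. No other equality among the soft terms is needed.

Several ingredients are known. Nelson and Strassler [9] derived the flow of soft terms near a fixed point. They also noted that the surviving masses can be rewritten as Fayet–Iliopoulos (FI) terms, and used this to explain why they do not run. Gauged flavor symmetries have been used to forbid dangerous currents in hidden sectors [12]. The confining $SU(2)$ theory that we reach at low energies was proposed as the origin of the top Yukawa coupling in [13]. What is new, to our knowledge, is a strong sector whose own vacuum absorbs all the FI terms while leaving the top and Higgs massless.

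Section 2 reviews how soft terms reach the composites and gives a criterion for cancelling them. Section 3 constructs two models that meet it. Section 4 derives (1.1) and the stop masses, and Section 5 gives benchmarks and the remaining problems.

## 2 Soft Terms of a Composite Sector

We treat soft terms as $\theta$ components of couplings [14], so that $m_a^2=-[\ln Z_a]_{\theta^4}$, and define $\gamma_a=-\frac12\, d\ln Z_a/d\ln\mu$. The SM gauge couplings are switched off until Section 4. For an $SU(2)$ theory with doublets and a Yukawa coupling $\lambda$, let $x=g^2/16\pi^2$ and $w=|\lambda|^2/16\pi^2$. Then [15]

$$
\frac{dx}{d\ln\mu}=-\frac{2x^2}{1-4x}\Big(b+\sum_{\rm doublets}\gamma_a\Big),\qquad
\frac{d\ln w}{d\ln\mu}=2\sum_{a\in{\rm vertex}}\gamma_a , \tag{2.1}
$$

where $b$ is 6 minus half the number of doublets.

We first quantify the two limitations in the model of [4], which is $SU(4)$ with six flavors. The kinetic terms of its mesons $M$ and dual quarks $q$ have coefficients $(Z^2/\Lambda^2)f_a(\mu/\Lambda)$. A universal electric mass $m_0^2$ gives both $\ln Z$ and $\ln\Lambda$ the $\theta^4$ component $-m_0^2$. The prefactor therefore gives no mass, which is the cancellation used in [4]. The function $f_a$ gives

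$$
m_a^2(\mu)=2\gamma_a(\mu)\,m_0^2 . \tag{2.2}
$$

The dual has $b=0$, $\gamma_M=2w$ and $\gamma_q=6w-\frac32x$. For large $L=\ln(\Lambda/\mu)$, (2.1) gives $w\to 3x/14$ and $x^{-2}\to72L/7$, so

$$
m_M^2\simeq-2m_q^2\simeq \frac{m_0^2}{\sqrt{14L}} . \tag{2.3}
$$

This is the logarithm noted in [7].

Suppose instead that only the three colored electric quarks have a soft mass squared, $\delta$. Subtracting the average leaves $3\delta/4$ on these and $-\delta/4$ on the other nine quarks and antiquarks. These are the charges of a conserved current. The operator map $\bar t\sim\mathcal Q\bar{\mathcal Q}$, $\bar q^2\sim\bar{\mathcal Q}^4$ then gives $m_{\bar t}^2=-m_{H_u}^2=\delta/2$, with no suppression.

Now consider a theory near an attractive interacting fixed point below $M_*$, following [9]. Take the physical couplings $u^A$ to be $\ln w$ for each Yukawa coupling and $8\pi^2/g^2+2\ln g^2$ for the gauge coupling. Their $\theta^2$ components $F^A$ are proportional to the $A$-terms and the gaugino mass. Their $\theta^4$ components are

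$$
X^{\rm Yukawa}=\sum_{a\in{\rm vertex}}m_a^2,\qquad X^{\rm gauge}=\tfrac12\sum_{\rm doublets}m_a^2 . \tag{2.4}
$$

Expanding $du/d\ln\mu=\beta(u)$ in $\theta$ gives

$$
\frac{dF}{d\ln\mu}=\beta'F,\qquad \frac{dX}{d\ln\mu}=\beta'X+\beta''F\bar F . \tag{2.5}
$$

Both $F$ and $X$ thus fall at least as fast as $(\mu/M_*)^\omega$, where $\omega>0$ is the smallest eigenvalue of $\beta'$. So does $dm_a^2/d\ln\mu=2[\gamma_a(u)]_{\theta^4}$, and each $m_a^2$ approaches a limit at this rate. The limits obey $X=0$. By (2.4), they are the charges of an anomaly-free symmetry of the superpotential. Hence

$$
m_a^2(\mu)=Y_a\,d_Y+\sum_i q_{ai}\,d_i+O\!\left(m_{el}^2(\mu/M_*)^\omega\right), \tag{2.6}
$$

where $q_{ai}$ are the conserved charges other than hypercharge. Generically the constants $d_i$ are of order $m_{el}^2$.

To remove the $d_i$, we gauge the corresponding $U(1)$'s with small couplings $e_i$. Let $J_i$ be the lowest component of the current multiplet of the strong sector, classically $\sum_a q_{ai}|\phi_a|^2$. Let $J_i^{el}$ be the same for the elementary spectators $\phi_j$. Allowing bare FI terms $\xi_i^0$, the Lagrangian contains

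$$
\sum_i\Big[\frac{D_i^2}{2e_i^2}+D_i\,(J_i+J_i^{el}+\xi_i^0)-d_iJ_i\Big]-\sum_j m_j^2|\phi_j|^2 . \tag{2.7}
$$

After the shift $D_i=D_i'+d_i$ this becomes, up to a constant,

$$
\sum_i\Big[\frac{D_i'^2}{2e_i^2}+D_i'\,(J_i+J_i^{el}+\xi_i)\Big]-\sum_j \hat m_j^2|\phi_j|^2 , \tag{2.8}
$$

$$
\xi_i=\xi_i^0+\frac{d_i}{e_i^2},\qquad \hat m_j^2=m_j^2-\sum_i q_{ji}d_i . \tag{2.9}
$$

The shift is an exact change of variables. The strong sector now sees $d_i$ only through the supersymmetric parameter $\xi_i$.

This helps only if the vacuum has $D_i'=0$. If a $U(1)$ is unbroken, its $D$-term gives back the original masses. If it is broken by elementary fields, its $D$-term is set by their soft masses [16], which are unrelated to $d_i$. We therefore need two properties:

1. Every gauge-invariant conserved flavor current of the strong sector is gauged.
2. For an open set of $\xi_i$, the strong sector by itself solves $J_i=-\xi_i$ in a supersymmetric vacuum that preserves the SM group and has massless $Q_3$, $\bar t$ and $H_u$.

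The second is the restrictive one, since the vacuum must break every new $U(1)$ and still leave the composites massless. In $SU(N)$ SQCD, for example, singlets that give masses to quarks never break baryon number.

## 3 The Polygon Models

For $SU(2)$ any two doublets can pair up, and this provides a solution. Take $n=3$ or $5$, with indices defined modulo $n$, and the following fields.

| | $SU(2)$ | $SU(5)\supset$ SM | $U(1)^n$ |
|---|---|---|---|
| $\mathcal Q=(\mathcal Q_c,\mathcal Q_w)$ | $\mathbf 2$ | $\mathbf 5=(3,1)_{-1/3}+(1,2)_{1/2}$ | $-\sigma/5$ |
| $s_1,\dots,s_n$ | $\mathbf 2$ | $\mathbf 1$ | $t_i$ |
| $\Phi_1,\dots,\Phi_n$ | $\mathbf 1$ | $\mathbf 1$ | $-t_i-t_{i+1}$ |

The last column is the charge under the generator labelled by $(t_1,\dots,t_n)$, with $\sigma=\sum_i t_i$. We gauge all $n$ of these $U(1)$'s. The superpotential is

$$
W=\sum_{i=1}^n\lambda_i\,\Phi_i\,s_i\,s_{i+1} . \tag{3.1}
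$$

The $s_i$ sit at the vertices of a triangle or a pentagon, and the $\Phi_i$ on its edges.

Gauge invariance allows $2n+2$ diagonal scalar masses, $n$ $A$-terms and an $SU(2)$ gaugino mass in this sector. It forbids mixing masses, $B$-terms and tadpoles. The $n+1$ conditions $X=0$ leave $n+1$ conserved charges, which are exactly hypercharge and the $t_i$. Property 1 therefore holds if the fixed point is attractive.

To find the fixed point we use the one-loop anomalous dimensions

$$
\gamma_{\mathcal Q}=-\tfrac32x,\qquad \gamma_{s_i}=w_{i-1}+w_i-\tfrac32x,\qquad\gamma_{\Phi_i}=2w_i . \tag{3.2}
$$

With $b=(7-n)/2$, (2.1) becomes at leading order

$$
\frac{d\ln x}{d\ln\mu}=-2x\Big[b+2\sum_i w_i-\tfrac32(5+n)x\Big],\qquad
\frac{d\ln w_i}{d\ln\mu}=2\,[\,4w_i+w_{i-1}+w_{i+1}-3x\,]. \tag{3.3}
$$

Both vanish at

$$
x=\frac{7-n}{15+n},\qquad w_i=\frac x2 . \tag{3.4}
$$

Perturbations $\delta\ln w_j\propto \exp(2\pi \mathrm i\, jk/n)$ with $k\ne0$ have eigenvalues $x\,[4+2\cos(2\pi k/n)]>0$. On the symmetric perturbations $(\delta\ln x,\delta\ln w)$ the stability matrix is

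$$
\beta'=\begin{pmatrix}3(5+n)x^2&-2nx^2\\-6x&6x\end{pmatrix}. \tag{3.5}
$$

Its eigenvalues are real, its trace is positive, and its determinant is $6(15+n)x^3>0$. The fixed point is attractive in all directions.

We can test the expansion against $a$-maximization [17]. The $R$-charges obey $5R_{\mathcal Q}+nR_s=n+1$ and $R_\Phi=2-2R_s$. The remaining parameter is fixed by the local maximum of $a$, at which

$$
h(R_s)-h(R_{\mathcal Q})=h(R_\Phi),\qquad h(R)=9(R-1)^2-1 . \tag{3.6}
$$

With $\gamma=\frac32R-1$, the results are as follows.

| | $n=5$ | $n=3$ |
|---|---|---|
| $x$ | $1/10$ | $2/9$ |
| $(\gamma_{\mathcal Q},\gamma_s,\gamma_\Phi)$ from (3.2) | $(-0.15,-0.05,0.10)$ | $(-0.33,-0.11,0.22)$ |
| $(\gamma_{\mathcal Q},\gamma_s,\gamma_\Phi)$ from (3.6) | $(-0.14,-0.06,0.12)$ | $(-0.31,-0.16,0.32)$ |
| distinct eigenvalues of $\beta'$ | $0.16,\ 0.24,\ 0.46,\ 0.74$ | $0.63,\ 0.67,\ 1.89$ |

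The pentagon has a perturbative fixed point with $\omega\simeq0.16$. Keeping the denominator in (2.1) changes this to $0.23$, which indicates the size of higher orders.

For the triangle, $\omega\approx0.6$ is only an estimate. All its gauge-invariant chiral operators satisfy the unitarity bound, and we assume that it reaches this fixed point with no accidental symmetry. Then $\omega>0$ follows from unitarity, since a real scalar multiplet has dimension greater than two unless it contains a conserved current. At the fixed point the triangle has an $SU(3)$ flavor symmetry. Its off-diagonal currents carry $U(1)^3$ charge, so they admit no soft terms.

We turn to property 2, and consider the branch on which every $\Phi_i$ is nonzero. A generator that leaves all $\Phi_i$ invariant has $t_{i+1}=-t_i$. Because $n$ is odd, this forces $t=0$, so all $n$ gauged $U(1)$'s are broken. We choose a basis in which $\Phi_j$ has charge $\delta_{ij}$ under $U(1)_i$.

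On this branch the $s_i$ have an antisymmetric $n\times n$ mass matrix. Deleting row and column $i$ leaves a Pfaffian proportional to $\Phi_{i+1}\Phi_{i+3}\cdots\Phi_{i+n-2}\neq0$. The rank is therefore $n-1$, and one doublet $s$ stays massless. What remains is $SU(2)$ with six doublets. This theory confines into 15 mesons, with superpotential proportional to ${\rm Pf}\,M$ and a supersymmetric vacuum at $M=0$ [5]. As in [13], the mesons are

$$
\mathcal Q\mathcal Q=\mathbf{10}=(Q_3,\bar t,E),\qquad \mathcal Qs=\mathbf 5=(T,H_u), \tag{3.7}
$$

and their superpotential is

$$
W_{dyn}=y\left(Q_3\,\bar t\,H_u+\tfrac12\,Q_3Q_3T+\bar t\,E\,T\right). \tag{3.8}
$$

All $F$-terms vanish at $M=0$, for any nonzero $\Phi_i$.

It remains to solve $J_i=-\xi_i$. In terms of the exact Kähler potential on the branch, $J_i=\partial K/\partial\ln|\Phi_i|^2$. Positivity of the Kähler metric makes the map from $\ln|\Phi_i|^2$ to $J_i$ locally invertible. By scale invariance and cyclic symmetry, its image is an open cone $\mathcal C$ containing $(1,\dots,1)$. For the triangle, $SU(3)$ fixes $K\propto(\Phi^\dagger\Phi)^{1/(1+\gamma_\Phi)}$, and $\mathcal C$ is the whole positive octant. Property 2 thus holds whenever $-\xi\in\mathcal C$. The $\Phi_i$ are eaten by the $U(1)$ vector multiplets. Since $J_i$ has dimension two, the conformal regime ends at $v\sim|\xi|^{1/2}$.

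The mesons do have a $U(1)$ symmetry that commutes with $SU(5)$. However, the massless $s$ is a mixture of all the $s_i$, so this symmetry is not generated by any $t$. The surviving soft masses lie along the $t_i$, and all of those directions are broken. This is how the models keep the composites massless while absorbing every $d_i$.

Finally, the anomalies must cancel. Those involving the strong $SU(2)$ vanish by construction. We add two elementary $\bar{\mathbf 5}$'s, $(\bar T,H_d)$ and $(\bar b,L_3)$, with charges $\sigma/5-t_1$ and $\sigma/5+t_1$. They cancel the $SU(5)^3$ and $SU(5)^2U(1)$ anomalies of $\mathcal Q$. The anomalies involving only $U(1)^n$ and gravity are cancelled by singlets, for instance one of opposite charge for each charged component. A $\mathbb Z_2$ keeps these singlets from mixing with other fields. We also add an elementary $\bar\tau$ with the gauge charges of $E$, and its conjugate $\bar E$. The two light families are elementary and anomaly free by themselves.

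## 4 Soft Breaking Pattern and Stop Masses

Take any gauge-invariant soft terms of order $m_{el}$ at $M_*$, subject to the open conditions

$$
-\xi\in\mathcal C,\qquad \hat m_j^2>0 . \tag{4.1}
$$

We take the $e_i\sim e$ comparable, and $-\xi$ away from the boundary of $\mathcal C$, with $ev\gtrsim m_{el}$. The second condition says that the spectators are not tachyonic. A large enough bare FI term enforces the first for all soft terms.

Bare FI terms are hard to couple to supergravity [18], but they are not needed. At leading order, $\sum_a q_a m_a^2$ summed over all components does not run [9]. For cyclically symmetric, $SU(5)$-invariant masses, (2.6) then gives

$$
d_i=-\frac{10}{15+n}\left(m_s^2-m_{\mathcal Q}^2-m_\Phi^2\right). \tag{4.2}
$$

With $\xi^0=0$ and equal $e_i$, the first condition therefore holds around any such point with $m_s^2>m_{\mathcal Q}^2+m_\Phi^2$. The soft masses then set the compositeness scale themselves, $v\sim m_{el}/e$.

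We can now derive (1.1) by following each term of (2.6).

- By (2.8), the terms $q_{ai}d_i$ only shift $\xi$. The vacuum of Section 3 is supersymmetric, so they give the composites no mass, to all orders in $d_i$ and in the strong couplings.
- The strong interactions are $SU(5)$ symmetric, so $m_w^2-m_c^2$ does not run. Since $\mathcal Q_w$ and $\mathcal Q_c$ have equal $U(1)^n$ charges, (2.6) gives $m_w^2-m_c^2=(\frac12+\frac13)d_Y$. This is a background $D$-term for an unbroken symmetry. Each composite receives $Y_ad_Y$, up to $O(m_{el}^4/v^2)$.
- At the scale $v$, the remaining squared masses are $O(m_{el}^2(v/M_*)^\omega)$ and the $F^A$ are $O(m_{el}(v/M_*)^\omega)$. They are small perturbations of a supersymmetric theory with one scale, and reach the composites with coefficients of order one. In particular, a residual mass $\delta m_\Phi^2$ induces $D'\sim\delta m_\Phi^2$, with no enhancement by $1/e^2$.

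The spectators and the $U(1)$ gauginos also break supersymmetry. They reach the strong sector through $U(1)$ loops, which give $O(e^2m_{el}^2)$ up to a logarithm. Adding these contributions gives

$$
\boxed{\;m_a^2=\tfrac65\,Y_a\,(m_w^2-m_c^2)+O\!\left(m_{el}^2\,(v/M_*)^{\omega}\right)+O(e^2m_{el}^2)\;} \tag{4.3}
$$

for $a=Q_3,\bar t,H_u,E,T$. The $A$-term of (3.8) is power suppressed as well. For $\xi^0=0$ the last term is of order $m_{el}^4/v^2$.

The first term vanishes if $m_w^2=m_c^2$. If the soft terms are generated where $SU(5)$ is a gauge symmetry, this is automatic, and gauge invariance supplies every equality that we need.

A condition of this kind cannot be avoided. If $U(1)_Y$ is a factor of the gauge group, one may always add $\epsilon Y$ to all squared soft masses. This is a background $D$-term for hypercharge. Gauge invariance of the low-energy Kähler potential then shifts each light scalar by $\epsilon Y$, whatever the strong dynamics does (see also [11]). Since $Q_3$, $\bar t$ and $H_u$ carry hypercharge, one relation is the minimum.

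Next we make the exotics $T$ and $E$ heavy through small couplings, with $A$-terms proportional to them:

$$
\delta W=\kappa_T\,\bar T\,\mathcal Q_c s_1+\kappa_E\,\bar E\,\mathcal Q_w\mathcal Q_w+\kappa_H\,H_d\,\mathcal Q_w s_1 . \tag{4.4}
$$

These give masses $M_T$, $M_E$ and a $\mu$-term, each of order $\kappa v$, with $\kappa$ evaluated at $v$. They correct (4.3) by $O(\kappa^2m_{el}^2)$. All the leptons are elementary, so (3.8) does not violate lepton number.

One effect survives as $\kappa\to0$, because the physical triplet mass depends on $Z_{\bar T}$. For $v\gg M_T\gg M_E,m_{el}$, integrating out $T$ and $\bar T$ gives at one loop

$$
\delta K=-\frac{y^2}{16\pi^2}\left(2\,|Q_3|^2+|\bar t\,|^2\right)\ln\frac{|M_T|^2}{Z_{\bar T}\,\mu^2}. \tag{4.5}
$$

The coefficients count the monomials of (3.8) that contain both $T$ and a given component field. There are two for $Q_3$, one for $\bar t$ and none for $H_u$. A $B$-term for the triplet is a $\theta^2$ component of $M_T$ and gives the logarithm no $\theta^4$ component. Setting $\ln Z_{\bar T}=-\theta^4\hat m_{\bar T}^2$, we find

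$$
\delta m_{Q_3}^2=2\,\delta m_{\bar t}^2=\frac{y^2}{8\pi^2}\,\hat m_{\bar T}^2>0,\qquad \delta m_{H_u}^2=0 . \tag{4.6}
$$

The squared stop masses are thus positive and one loop below the elementary ones. The Higgs receives a negative squared mass one loop later, through the usual top Yukawa running.

SM loops must be added, as in [4, 10]. The heavy scalars contribute through their hypercharge trace and at two loops, which limits how heavy they can be [19]. The SM gauginos contribute at one loop. They also split $m_c^2$ from $m_w^2$ throughout the conformal regime, and so generate $d_Y$ of order $(\alpha_3/\pi)M_3^2\ln(M_*/v)$. The stops are therefore protected from the heavy scalars and from the soft terms of the strong sector, but the SM gauginos must stay near the stop scale.

## 5 Benchmarks and Remaining Problems

Take $m_{el}\sim10$ TeV, $e\sim10^{-3}$ and $\xi^0=0$, so that $v\sim10^7$ GeV, and let $M_*=10^{16}$ GeV. The table gives the fraction of $m_{el}^2$ that passes through the strong dynamics over these nine decades. Our entries omit coefficients of order one.

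| Model | Relations among soft masses | Falloff | Fraction |
|---|---|---|---|
| Edge of the window [4] | universality | $(14L)^{-1/2}$ | $0.06$ |
| Attractor [10] | three | power | exponent not computed |
| Pentagon | one | $\omega\simeq0.16$ | $0.03$ |
| Triangle | one | $\omega\approx0.6$ (estimate) | ${\rm few}\times10^{-6}$ |

The pentagon shows that the mechanism works in a calculable theory, although its suppression is modest over a realistic range of scales. In the triangle the residue is negligible if the estimate of $\omega$ is roughly right. The stop masses are then set by (4.6) and SM loops. For $y=1$ and $\hat m_{\bar T}=20$ TeV, (4.6) alone gives $m_{Q_3}\simeq2.3$ TeV and $m_{\bar t}\simeq1.6$ TeV. The new gauge bosons have masses $ev\sim m_{el}$ and are very weakly coupled.

These models are less complete than that of [4] in the Higgs sector. They have no composite singlet, so a 125 GeV Higgs requires an additional quartic or heavier stops. Also, $y$ is strong at $v$ and decreases only logarithmically [20]. For the benchmark, the top mass then calls for either $\tan\beta$ of order one, with a light $H_d$, or mixing of $H_u$ with a second screened doublet. Another copy of the strong sector might supply the missing doublet, but we have not analyzed the coupled theory. Nor have we constructed the Yukawa couplings of the light fermions. The tuning implied by the present stop and gluino bounds also remains.

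## 6 Conclusions

Soft masses along conserved currents have been the main obstacle to obtaining light stops from strong dynamics. They can be absorbed by $D$-terms if the currents are weakly gauged and the strong sector breaks them itself. An odd polygon of $SU(2)$ doublets does this while confining into a massless top and Higgs sector.

Compared with the edge of the conformal window [4], a logarithmic suppression for universal soft masses becomes a power law for non-universal ones. Compared with [10], three relations among the soft masses become one, which is the minimum and follows from $SU(5)$ invariance. The next step is to combine the mechanism with a composite singlet and a theory of flavor.

## References

[1] S. Dimopoulos and G. F. Giudice, hep-ph/9507282; A. G. Cohen, D. B. Kaplan and A. E. Nelson, hep-ph/9607394.

[2] K. Agashe, G. F. Giudice, R. Rattazzi and R. Sundrum, "The Super-Composite Higgs," arXiv:2609.26413.

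[3] N. Craig, M. McCullough and J. Thaler, arXiv:1203.1622.

[4] C. Csáki, L. Randall and J. Terning, "Light Stops from Seiberg Duality," arXiv:1201.1293.

[5] N. Seiberg, hep-th/9402044 and hep-th/9411149.

[6] H.-C. Cheng and Y. Shadmi, hep-th/9801146; N. Arkani-Hamed and R. Rattazzi, hep-th/9804068; M. A. Luty and R. Rattazzi, hep-th/9908085.

[7] M. Buican, arXiv:1206.3033.

[8] S. Abel, M. Buican and Z. Komargodski, arXiv:1105.2885.

[9] A. E. Nelson and M. J. Strassler, hep-ph/0104051; see also T. Kobayashi and H. Terao, hep-ph/0103028.

[10] T. Cohen, A. Hook and G. Torroba, "An Attractor for Natural Supersymmetry," arXiv:1204.1337, Eq. (10) and the discussion following it.

[11] R. Sundrum, arXiv:0909.5430; T. Gherghetta, B. von Harling and N. Setzer, arXiv:1104.3171.

[12] M. Ibe et al., hep-ph/0509229; M. Schmaltz and R. Sundrum, hep-th/0608051.

[13] M. J. Strassler, hep-ph/9510342; A. E. Nelson and M. J. Strassler, hep-ph/9607362.

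[14] N. Arkani-Hamed, G. F. Giudice, M. A. Luty and R. Rattazzi, hep-ph/9803290.

[15] V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B229 (1983) 381.

[16] C. Kolda and S. P. Martin, hep-ph/9503445.

[17] K. Intriligator and B. Wecht, hep-th/0304128.

[18] Z. Komargodski and N. Seiberg, arXiv:0904.1159.

[19] N. Arkani-Hamed and H. Murayama, hep-ph/9703259.

[20] M. A. Luty, hep-ph/9706235.
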